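\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_2}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\rH{\widetilde H}
\def\spn{\operatorname{span}}

\begin{document}

\title[A sharp homological bound for embedding complexes]
{A sharp homological bound for embedding $n$-complexes in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\ne2$ every finite $n$-dimensional simplicial complex
whose top mod $2$ Betti number is at most $2n+1$ embeds in $\R^{2n}$, and
that for every $n\ge1$ some complex with Betti number $2n+2$ does not.
\end{abstract}

\maketitle

\section{Introduction}
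For a finite simplicial complex $K$ of dimension $n\ge1$, the {\it top Betti
number} $\beta(K)$ is the dimension of $H_n(K;\F)$. When $K$ is a graph this
is the number of independent cycles. Every graph with $\beta\le3$ is planar,
while $K_{3,3}$ has $\beta=4$. Van Kampen \cite{vK32} and Flores \cite{Flo33}
found $n$-complexes that do not embed in $\R^{2n}$, and one may ask how much
homology such a complex must have. Let
\begin{equation}\label{eq:b}
b(n)=\min\{\beta(K): \dim K=n,\ K \text{ does not embed in } \R^{2n}\}.
\end{equation}
Van Kampen's join of $n+1$ three-point sets gives $b(n)\le2^{n+1}$. No member
of Gr\"unbaum's larger family of non-embeddable joins \cite{Gru69,Sar91} does
better. We remember the equality $b(n)=2^{n+1}$ as a conjecture of Sarkaria,
though we have not been able to check the reference. In the other direction,
van Kampen embedded all $n$-dimensional pseudomanifolds in $\R^{2n}$,
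Sarkaria \cite{Sar87} extended this to a wider class of polyhedra, and Kranjc
\cite{Kra91} embedded in $\R^4$ the $2$-complexes with cyclic $H^2$. We know
of no earlier lower bound for $b(n)$ that grows with $n$, and of no upper
bound below $2^{n+1}$. Our result is

\begin{theorem}\label{th:main}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] If $K$ is an $n$-complex with $\beta(K)\le2n+1$, then its integral
van Kampen obstruction vanishes. Hence, for $n\ne2$, it embeds piecewise
linearly in $\R^{2n}$.
\item[(ii)] There is an $n$-complex $K$ with $\beta(K)=2n+2$ that has no
topological embedding in $\R^{2n}$.
\end{enumerate}
\end{theorem}

Thus $b(n)=2n+2$ for all $n\ne2$, and $b(n)<2^{n+1}$ for all $n\ge2$. The
proof also gives a local criterion: the conclusion of (i) holds whenever
every vertex link has reduced $(n-1)$st mod $2$ Betti number at most $n$
(Remark~\ref{re:local}).

The van Kampen obstruction counts pairs of simplices, so it is quadratic in
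nature. We show that it becomes a linear function on the homology of a chain
complex whose coefficients are isotropic subgroups, and we study that
homology. Coefficient systems of this kind on buildings go back to Lusztig
\cite{Lus74} and to Ronan and Smith \cite{RS85}. For graphs, similar
labellings occur in Arkhipov's work on magic games \cite{Ark12}. The descent
that proves (ii) is modelled on homological stability arguments such as
\cite{Vog81}.

\section{Preliminaries}\label{se:prelim}
Homology of simplicial complexes and posets is taken over $\F$. For the nerve
theorem, Quillen's fibre lemma and the homology of matroid complexes we refer
to \cite{Bjo95}.

We first recall the obstruction. Orient the simplices of $K$, and write
$[\sigma:\rho]$ for incidence numbers. Let $G(K)$ be the abelian group with a
generator $\sigma\times\tau$ for each ordered pair of $n$-simplices, and with
the relations
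\begin{gather*}
\sigma\times\tau=0 \ \text{ if } \sigma\cap\tau\ne\emptyset,\qquad
\tau\times\sigma=(-1)^n\,\sigma\times\tau,\\
\sum_\sigma[\sigma:\rho]\,\sigma\times\tau=0
\ \text{ for all } \tau \text{ and all $(n-1)$-simplices } \rho.
\end{gather*}
Place the vertices of $K$ in general position in $\R^{2n}$ and extend
linearly. Disjoint $n$-simplices then have an intersection number
$\sigma\cdot\tau=(-1)^n\,\tau\cdot\sigma$. The {\it van Kampen obstruction} is
\[
o(K)=\sum_{\{\sigma,\tau\}}(\sigma\cdot\tau)\,\sigma\times\tau\in G(K),
\]
the sum being over unordered disjoint pairs. We use three classical facts
\cite{vK32,Sha57,Wu65,FKT94}. The element $o(K)$ does not depend on the
placement. It is zero if $K$ embeds topologically in $\R^{2n}$. If it is zero
and $n\ne2$, then $K$ embeds piecewise linearly in $\R^{2n}$. Reflecting the
placement in a hyperplane shows that $2\,o(K)=0$.

Let $A$ be a finite abelian $2$-group, and let $d(A)=\dim A/2A$ be its least
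number of generators. This number does not increase on passing to a subgroup
or a quotient. By a {\it form} on $A$ we mean a biadditive map to some
$\Z/2^r$ with $\langle b,a\rangle=(-1)^n\langle a,b\rangle$. A subgroup is
{\it isotropic} if the form vanishes on it.

\begin{definition}
Let $\cL$ be a non-empty family of isotropic subgroups of $A$, closed under
taking subgroups. An $n$-cycle $\xi=\sum\xi_\sigma\sigma$ of $K$ with
coefficients in $A$ is an {\it $\cL$-cycle} if, for every vertex $v$, the
coefficients of the simplices containing $v$ generate a member of $\cL$. Its
{\it van Kampen number} is
\[
\nu(\xi)=\sum_{\{\sigma,\tau\}}(\sigma\cdot\tau)
\langle\xi_\sigma,\xi_\tau\rangle .
\]
\end{definition}

For an $\cL$-cycle, the rule
$\sigma\times\tau\mapsto\langle\xi_\sigma,\xi_\tau\rangle$ respects the
relations of $G(K)$ and takes $o(K)$ to $\nu(\xi)$. So $\nu(\xi)$ does not
depend on the placement, and $\nu(\xi)\ne0$ implies $o(K)\ne0$.

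We now put all $\cL$-cycles into one chain complex. Take a countable set of
vertices $v$ with labels $L_v\in\cL$, each label occurring infinitely often.
Every non-empty finite set $\sigma$ of vertices is regarded as a simplex, and
we put $L_\sigma=\bigcap_{v\in\sigma}L_v$. For a subgroup $B\subseteq A$, let
$C(B)$ consist of the finite chains in which each simplex $\sigma$ has its
coefficient in $L_\sigma\cap B$. It is a chain complex, since $L_\sigma$ can
only grow when a vertex is removed from $\sigma$. Up to renaming vertices,
the $n$-cycles of $C(A)$ are exactly the $\cL$-cycles.

\begin{lemma}\label{le:linear}
The function $\nu$ induces a homomorphism on $H_n(C(A))$.
\end{lemma}

\begin{proof}
If $\xi$ and $\eta$ are $n$-cycles of $C(A)$, then
\[
\nu(\xi+\eta)-\nu(\xi)-\nu(\eta)
=\sum_{(\sigma,\tau)}(\sigma\cdot\tau)\langle\xi_\sigma,\eta_\tau\rangle ,
\]
summed over ordered disjoint pairs. Move the image of $\eta$ by a small
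generic translation. This leaves the terms above unchanged and gives an
intersection number to the remaining pairs. Those pairs contribute nothing,
because $\xi_\sigma$ and $\eta_\tau$ both lie in $L_v$ when
$v\in\sigma\cap\tau$. The sum is therefore the intersection number of two
$n$-cycles in $\R^{2n}$, with coefficients multiplied by means of the form.
It is zero, since these cycles bound. So $\nu$ is additive.

The boundaries are generated by the cycles $a\,\partial\rho$, where $\rho$ is
an $(n+1)$-simplex and $a\in L_\rho$. On these $\nu$ vanishes, as
$\langle a,a\rangle=0$.
\end{proof}

We will need the following consequence. Let $\phi:K_1\to K_2$ be a simplicial
map and $\xi$ an $n$-cycle of $K_1$. Suppose that for each vertex $w$ of
$K_2$, the coefficients of the simplices that meet $\phi^{-1}(w)$ generate a
member of $\cL$. Then $\xi$ and $\phi_*\xi$ are $\cL$-cycles, and
\begin{equation}\label{eq:natural}
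\nu(\phi_*\xi)=\nu(\xi).
\end{equation}
To see this, use that member of $\cL$ as the label of $w$ and of all the
vertices in $\phi^{-1}(w)$. The usual prism operator then gives a homology
between $\xi$ and $\phi_*\xi$ inside $C(A)$.

For $T\subseteq A$, let $X(T)$ be the simplicial complex of those subsets of
$T$ that lie in a member of $\cL$. Suppose that $B'$ has index two in $B$,
and let $T=B\setminus B'$. Then $C(B)/C(B')$ is the $\F$-chain complex of the
simplicial complex $\{\sigma:L_\sigma\cap T\ne\emptyset\}$. The latter is the
union, over $a\in T$, of the full simplices on the sets $\{v:a\in L_v\}$, and
the nerve of this cover is $X(T)$. We obtain an exact sequence
\begin{equation}\label{eq:exact}
H_n(C(B'))\longrightarrow H_n(C(B))\longrightarrow H_n(X(T)).
\end{equation}

Both halves of the theorem come from the homology of the complexes $X(T)$.
The two lemmas that we need are proved in Sections~\ref{se:rank}
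and~\ref{se:connected}.

\begin{lemma}\label{le:rank}
Let $\cL$ consist of all isotropic subgroups of $A$, and let $T\subseteq A$.
If $\rH_j(X(T))\ne0$, then $d(A)\ge2j+2$.
\end{lemma}

For the second lemma, let $V_g=\F^g\oplus\F^g$, with
\[
q(x,y)=x\cdot y,\qquad
\langle(x,y),(x',y')\rangle=x\cdot y'+x'\cdot y .
\]
A vector or subspace is {\it singular} if $q$ vanishes on it. Since
$q(a+b)=q(a)+q(b)+\langle a,b\rangle$, a set of vectors spans a singular
subspace exactly when its members are singular and pairwise orthogonal. Let
$\cS$ be the family of singular subspaces, and let
$T_g=\{(x,y)\in V_g:x_1=1\}$.

\begin{lemma}\label{le:connected}
For $A=V_g$ and $\cL=\cS$, we have $\rH_j(X(T_g))=0$ for all $j\le g-2$.
\end{lemma}

\section{Proof of Theorem~\ref{th:main}}
To prove (i), suppose that $o(K)\ne0$. It is an element of order two in a
finitely generated abelian group, so for some $r$ there is a homomorphism
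$z:G(K)\to\Z/2^r$ with $z(o(K))\ne0$. Let $A=H^n(K;\Z/2^r)$. This group has a
generator $\sigma^*$ for each $n$-simplex, with the relations $2^r\sigma^*=0$
and $\sum_\sigma[\sigma:\rho]\,\sigma^*=0$. In particular $d(A)=\beta(K)$.

By the relations of $G(K)$, the rule
$\langle\sigma^*,\tau^*\rangle=z(\sigma\times\tau)$ defines a form on $A$.
Let $\cL$ be the family of all isotropic subgroups. The chain $\xi$ with
coefficients $\xi_\sigma=\sigma^*$ is an $\cL$-cycle, and
$\nu(\xi)=z(o(K))\ne0$. By Lemma~\ref{le:linear}, $H_n(C(A))\ne0$. Since
$C(0)=0$, a composition series of $A$ has a step $B'\subset B$ with
$H_n(C(B'))=0$ and $H_n(C(B))\ne0$. Now \eqref{eq:exact} gives
$H_n(X(B\setminus B'))\ne0$, and Lemma~\ref{le:rank} gives
$\beta(K)\ge2n+2$. This proves (i).

We turn to (ii). For $n=1$ we take $K_{3,3}$, so assume $n\ge2$. We start
from van Kampen's complex, make its group of coefficients small, and finally
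remove the unwanted cycles.

Consider the join of $n+1$ copies of the set of three non-zero vectors of
$\F^2$. Give the simplex $(u_0,\dots,u_n)$ the coefficient
$u_0\otimes\dots\otimes u_n$. The result is a cycle $\xi$, because the three
vectors sum to zero. Let $\delta$ be the determinant form on $\F^2$. Under
$\delta^{\otimes(n+1)}$, two coefficients pair to $1$ if their simplices are
disjoint and to $0$ otherwise. Splitting the first factor, write
$(\F^2)^{\otimes(n+1)}=H\oplus H$ with $H=(\F^2)^{\otimes n}$, and put
$q(x,y)=\delta^{\otimes n}(x,y)$. This is a copy of $V_g$ with $g=2^n$, and
its form is $\delta^{\otimes(n+1)}$. Each coefficient is $(h,0)$, $(0,h)$ or
$(h,h)$ for a pure tensor $h$, and so is singular. Hence $\xi$ is an
$\cS$-cycle.

Place the vertices on the moment curve in $\R^{2n}$, one triple after
another. Two disjoint $n$-simplices cross exactly when their vertices
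alternate, that is, when the same simplex has the earlier vertex in every
triple. There are $3^{n+1}$ such pairs, so $\nu(\xi)=1$.

Next, suppose that we have an $\cS$-cycle with coefficients in $V_g$ and
$\nu=1$, where $g\ge n+2$. Let $B'=\{(x,y):x_1=0\}$, the complement of $T_g$.
By Lemma~\ref{le:connected} and \eqref{eq:exact}, the map
$H_n(C(B'))\to H_n(C(V_g))$ is onto. By Lemma~\ref{le:linear}, there is then
an $\cS$-cycle with $\nu=1$ whose coefficients lie in $B'$. Deleting the
coordinates $x_1$ and $y_1$ is a linear map $B'\to V_{g-1}$ that preserves
$q$ and the form. Applying it to the coefficients gives an $\cS$-cycle over
$V_{g-1}$ with $\nu=1$. Repeating this step, we reach an $\cS$-cycle $\xi$
over $V_{n+1}$ with $\nu(\xi)=1$.

By adding boundaries $a\,\partial\rho$ on new vertices, we arrange that every
non-zero singular vector $a$ occurs as a coefficient of $\xi$. Let $K_0$
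consist of the simplices with non-zero coefficient and their faces. Call a
set of two or three $n$-simplices of $K_0$ a {\it relation} if their
coefficients are pairwise orthogonal and sum to zero. Let $K_1$ be an
iterated barycentric subdivision of $K_0$, and $\xi_1$ the subdivided cycle.
For each relation $J$ and each $\sigma\in J$, choose an $n$-simplex
$D_{J,\sigma}$ of $K_1$ in the interior of $\sigma$. If $K_1$ is fine enough,
we can do this so that no path of at most two edges joins two of the chosen
simplices.

For each $J$, identify the simplices $D_{J,\sigma}$, $\sigma\in J$, with one
another by simplicial isomorphisms, and call the resulting simplex $D_J$. The
distance condition ensures that the quotient is a simplicial complex. Let
$\xi'$ be the image of $\xi_1$ in it. Equation~\eqref{eq:natural} applies to
a simplicial approximation $K_1\to K_0$ of the identity, which takes $\xi_1$
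to $\xi$. It also applies to the quotient map, since the coefficients in a
relation span a singular subspace. So $\xi'$ is an $\cS$-cycle with
$\nu(\xi')=1$. Its coefficient on each $D_J$ is zero. Let $K$ be the quotient
with the interiors of the simplices $D_J$ removed. Then $K$ carries $\xi'$,
so $o(K)\ne0$ and $K$ does not embed in $\R^{2n}$.

It remains to count the $n$-cycles $c$ of $K$ over $\F$. As $n\ge2$, the
interior of an $n$-simplex $\sigma$ of $K_0$ stays connected when the chosen
simplices are removed, and $K$ is a manifold at all points of this set. So
$c$ has the same value $c(\sigma)$ on all the $n$-simplices of $K$ that come
from $\sigma$. An $(n-1)$-face of $D_J$ lies in exactly one such simplex for
each $\sigma\in J$, so $\sum_{\sigma\in J}c(\sigma)=0$. The relations of size
two show that $c(\sigma)$ depends only on $\xi_\sigma$. We may thus view $c$
as a function on the singular vectors, with $c(0)=0$. The relations of size
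three give $c(a+b)=c(a)+c(b)$ for orthogonal singular vectors $a$ and $b$.
Hence $c$ is linear on $\F^{n+1}\oplus0$ and on $0\oplus\F^{n+1}$, and
$c(x,y)=c(x,0)+c(0,y)$ whenever $x\cdot y=0$. So $c$ is determined by its
values on the $2n+2$ coordinate vectors. Therefore $\beta(K)\le2n+2$, and
equality follows from (i).

\begin{remark}
For $n=2$ the van Kampen obstruction does not decide embeddability
\cite{FKT94}. The theorem gives $b(2)\le6$, and shows that $6$ is the least
top Betti number of a $2$-complex with non-zero obstruction. It does not
determine $b(2)$.
\end{remark}

\subsection{Proof of Lemma~\ref{le:rank}}\label{se:rank}
We allow $T$ to be any finite family of elements of $A$, with repeated
elements counted as different vertices, and we use induction on its size.
Members $t$ with $\langle t,t\rangle\ne0$ are not vertices of $X(T)$, so we
discard them. The claim is trivial for $j=-1$. Let $j\ge0$ and
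$\rH_j(X(T))\ne0$. Then $X(T)$ is neither empty nor a simplex, so the form
does not vanish on $T$.

Choose $a,b\in T$ so that the order $m$ of $\langle a,b\rangle$ is as large
as possible. Replace $A$ by the subgroup generated by $T$. The subgroups of
$\Z/2^r$ form a chain, so every value of the form is now a multiple of
$\langle a,b\rangle$. We may therefore replace $A$ by $A/mA$ as well. Neither
replacement changes $X(T)$ or increases $d(A)$. Since
$\langle a,a\rangle=\langle b,b\rangle=0$, the map
$x\mapsto(\langle a,x\rangle,\langle b,x\rangle)$ has image isomorphic to
$(\Z/m)^2$, and it takes $\Z a+\Z b$ isomorphically onto this image. If $A'$
is its kernel, then
\[
A=\Z a\oplus\Z b\oplus A',\qquad d(A)=d(A')+2 .
\]

The link of $a$ in $X(T)$ is $X(T')$, where $T'$ consists of the other
members of $T$ that are orthogonal to $a$. We have the exact sequence
\begin{equation}\label{eq:link}
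\rH_j(X(T-a))\longrightarrow\rH_j(X(T))\longrightarrow\rH_{j-1}(X(T')).
\end{equation}
If the group on the left is non-zero, we are done by induction. Otherwise the
group on the right is non-zero. The members of $T'$ lie in $\Z a\oplus A'$,
and projecting them to $A'$ does not change their pairings. So $X(T')$ is the
complex of a smaller family in $A'$. By induction $d(A')\ge2j$, and hence
$d(A)\ge2j+2$.

\begin{remark}\label{re:local}
Let $\cL$ consist instead of the isotropic subgroups $L$ with $d(L)\le s$.
Then $\rH_j(X(T))=0$ for $j\ge s$. This is clear if every vertex of $X(T)$ is
the zero element. Otherwise take a vertex $a$ of largest order. Then $\Z a$
is a direct summand of the subgroup generated by any face containing $a$. So
the link of $a$ is a complex of the same kind, for the group $a^\perp/\Z a$
and the bound $s-1$, and induction with \eqref{eq:link} gives the claim.

In the proof of (i), the coefficients at a vertex $v$ generate a quotient of
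$\rH^{n-1}(\operatorname{lk}v;\Z/2^r)$. Taking $s=n$ there, we find that
$o(K)=0$ whenever $\dim\rH_{n-1}(\operatorname{lk}v)\le n$ for every vertex
$v$.
\end{remark}

\subsection{Proof of Lemma~\ref{le:connected}}\label{se:connected}
The lemma can be deduced from Schulz's theorem on hemispheres in spherical
buildings \cite{Sch13}. We give a direct proof.

Let $R=\{x\in\F^g:x_1=1\}$. A subspace $U$ of $\F^g$ that meets $R$ is
spanned by $U\cap R$. Let $P$ be the poset of pairs $(U,\omega)$, where $U$
is such a subspace and $\omega$ is an alternating bilinear form on $U$,
ordered by restriction. We first show that $X(T_g)$ is homotopy equivalent
to $P$.

A non-empty face $F$ of $X(T_g)$ spans a singular subspace $L$. Let $U$ be
the projection of $L$ to the first summand of $V_g$. For $(x,y)$ and
$(x',y')$ in $L$, put
\[
\omega(x,x')=y\cdot x'=y'\cdot x .
\]
The two expressions agree, so the value depends only on $x$ and $x'$. The
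form $\omega$ is alternating because $q$ vanishes on $L$. Thus
$f(F)=(U,\omega)$ defines an order-preserving map from the face poset to $P$.

Fix $p=(U,\omega)\in P$, and let
\[
F_p=\{(x,y): x\in U\cap R,\ y\cdot x'=\omega(x,x')
\text{ for all } x'\in U\}.
\]
This is a face, and $f(F_p)=p$. For a face $F$ with $f(F)\ge p$, put
$\bar F=\spn(F)\cap T_g$ and $F_U=\{(x,y)\in\bar F:x\in U\}$. Then
$f(\bar F)=f(F)$, $f(F_U)=p$, and
\[
F\subseteq\bar F\supseteq F_U\subseteq F_p .
\]
Each term depends on $F$ in an order-preserving way, so the fibre
$f^{-1}(P_{\ge p})$ is contractible. By Quillen's fibre lemma, $f$ is a
homotopy equivalence.

We now compare $P$ with a matroid complex whose edges have been doubled.
Recall that the complex of independent sets of a matroid of rank $s$ has
reduced homology only in degree $s-1$. Let $M$ be the chain complex over $\F$
with a basis element $(I,\Gamma)$ of degree $|I|-1$ for each linearly
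independent set $I\subseteq R$, possibly empty, and each set $\Gamma$ of
edges on $I$. Its boundary map is
\[
\partial(I,\Gamma)=\sum_{x\in I}(I-x,\Gamma-x),
\]
where $\Gamma-x$ is obtained by deleting the edges at $x$. The elements
$[I,\Gamma]=\sum_{\Gamma'\subseteq\Gamma}(I,\Gamma')$ form another basis. In
$\partial[I,\Gamma]$, the terms that come from deleting an endpoint of an
edge of $\Gamma$ cancel in pairs. So $\partial[I,\Gamma]$ is the sum of the
$[I-x,\Gamma]$ over those $x\in I$ that lie on no edge of $\Gamma$. Hence $M$
is a direct sum of subcomplexes indexed by $\Gamma$. Up to a shift of degree,
the summand for $\Gamma$ is the augmented chain complex of the matroid on $R$
with the endpoints of $\Gamma$ contracted. Its homology is confined to the
degree where $|I|=g$. Thus $H_j(M)=0$ for $j\le g-2$.

For $I\ne\emptyset$, let $p(I,\Gamma)\in P$ be the span of $I$ together with
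the alternating form whose matrix in the basis $I$ is the adjacency matrix of
$\Gamma$. For $p=(U,\omega)$, let $M_p\subseteq M$ be spanned by the empty
pair and the pairs with $p(I,\Gamma)\le p$. In such a pair $\Gamma$ is
determined by $I$ and $\omega$. So $M_p$ is the augmented chain complex of
the matroid on $U\cap R$, and it has no homology below degree $\dim U-1$.

Let $N$ be the augmented chain complex of the order complex of $P$. We define
an augmentation-preserving chain map $\alpha:N\to M$ by induction on degree,
taking each simplex $p_0<\dots<p_j$ into $M_{p_j}$. This is possible because
the subspace of $p_j$ has dimension at least $j+1$, so every $(j-1)$-cycle of
$M_{p_j}$ bounds. Each $P_{\le p}$ is a cone, so there is likewise an
augmentation-preserving chain map $\gamma:M\to N$ that takes $(I,\Gamma)$ to
a chain of $P_{\le p(I,\Gamma)}$. Both $\gamma\alpha$ and the identity take
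$p_0<\dots<p_j$ to a chain of $P_{\le p_j}$. By the acyclic carrier lemma
they are chain homotopic. So $\rH_j(P)$ injects into $H_j(M)$, and it
vanishes for $j\le g-2$.

\end{document}
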